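\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools,stmaryrd}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\QB}{\QQ\langle\B\rangle}
\newcommand{\Ybi}{\mathcal{Y}^{\operatorname{bi}}}
\newcommand{\QYbi}{\QQ\langle\Ybi\rangle}
\newcommand{\ncs}[2]{#1\langle\langle #2\rangle\rangle}
\newcommand{\Zq}{\mathcal{Z}_q}
\newcommand{\zq}{\zeta_q}
\newcommand{\bst}{\ast_b}
\newcommand{\dec}{\Delta_{\operatorname{dec}}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\swap}{\operatorname{swap}}
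\newcommand{\Res}{\operatorname{Res}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\bi}[2]{\binom{#1}{#2}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\title{Balanced multiple $\operatorname{q}$-zeta values via residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} \noindent
We give a short proof of Burmester's theorem that the balanced multiple q-zeta values span the algebra of multiple q-zeta values, multiply by the balanced quasi-shuffle product, and are invariant under the involution $\tau$. The proof starts from the definition, so the underlying theorem of Bachmann and Burmester on combinatorial multiple Eisenstein series becomes a consequence. In an algebra with three generators, the generating series is a single sum over partitions, which displays the $\tau$-invariance and the spanning property. The product formula comes from one residue identity. We also reprove the isomorphism between the two Hopf algebras of words involved, and show that a parity condition on the initial data is necessary.
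\end{abstract}

\maketitle

\section{Introduction}

\noindent
The relations among the usual q-analogs of multiple zeta values mix different weights. The balanced multiple q-zeta values of A.~Burmester (\cite{bu}) span the same space and satisfy homogeneous relations. The purpose of this paper is to give a short, direct proof of this fact.

\head{Multiple q-zeta values.} Following \cite{bk}, let $\Zq\subset\QQ\llbracket q\rrbracket$ be the $\QQ$-span of $1$ and the series
\begin{equation}\label{generic}
\sum_{N_1>\dots>N_l>0}\ \prod_{j=1}^l\frac{R_j(q^{N_j})}{(1-q^{N_j})^{s_j}},
\end{equation}
where $s_1\geq1$, $s_2,\ldots,s_l\geq0$, and the $R_j\in\QQ[t]$ satisfy $\deg R_j\leq s_j$ and $R_1(0)=0$.

\head{Balanced multiple q-zeta values.} Let $\B=\{b_0,b_1,b_2,\ldots\}$. The \emph{balanced quasi-shuffle product} on $\QB$ has the empty word $\1$ as its unit and satisfies
\begin{equation}\label{bst}
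b_iw\bst b_jw'=b_i(w\bst b_jw')+b_j(b_iw\bst w')+\delta_{ij>0}\,b_{i+j}(w\bst w').
\end{equation}
The words that do not begin with $b_0$ span a subalgebra $\QB^0$. It carries the linear involution
\[\tau(b_{k_1}b_0^{m_1}\cdots b_{k_d}b_0^{m_d})=b_{m_d+1}b_0^{k_d-1}\cdots b_{m_1+1}b_0^{k_1-1}\qquad(k_i\geq1,\ m_i\geq0).\]
The balanced multiple q-zeta values $\zq(s_1,\ldots,s_l)$ are built from a rational solution $\beta$ of the extended double shuffle equations (Definitions \ref{def beta}, \ref{def G} and \ref{def zq}). We prove the following, which is \cite[Theorem 10.4]{bu}.

\begin{thm*}[Theorem \ref{main}]
The assignment $b_{s_1}\cdots b_{s_l}\mapsto\zq(s_1,\ldots,s_l)$ defines a surjective algebra morphism $\zq:(\QB^0,\bst)\to\Zq$ with $\zq\circ\tau=\zq$.
\end{thm*}

\noindent
Here $\beta$ is taken to vanish in odd weight. In \cite[Definition 9.1]{bu} this is spelled out only in depth one. Nothing is lost by assuming it, because the product formula cannot hold otherwise (Proposition \ref{parity}). With one change of sign in the definition, our proof covers every $\beta$ (Remark \ref{all beta}).

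We also reprove the second theorem of the introduction of \cite{bu}, although the proof of the first one does not need it.

\begin{thm*}[Theorem \ref{hopf}]
The map $\varphi_\#:(\QYbi,\ast,\dec)\to(\QB^0,\bst,\dec^0)$ is an isomorphism of weight-graded Hopf algebras, and $\varphi_\#\circ\swap=\tau\circ\varphi_\#$.
\end{thm*}

\head{The known proof and the new one.} The known proof has two stages. First, H.~Bachmann and Burmester (\cite{bb}) show that a bimould $\fG$ is symmetril and swap invariant, and that its coefficients span $\Zq$. For this they establish the symmetrility of a chain of auxiliary bimoulds, and they follow the swap substitution through a decomposition of $\fG$. Second, \cite{bu} derives recursions for two quasi-shuffle products on generating series and compares them, in order to move these properties to $\QB^0$. The recent account \cite{ba2} describes the same route.

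We replace both stages by two observations. The first is that the construction takes place in the algebra on $x,y,a$ with the single relation $xy=yx$, where $b_0=y$ and $b_k=x^{k-1}a$. There $\tau$ is the anti-automorphism exchanging $x$ and $y$, and the balanced multiple q-zeta values are coefficients of
\[\sum_{r\geq0}\ \sum_{v_i,n_i\geq1}q^{\sum_{i\leq j}v_in_j}\;P\,(e^{v_1x}Qe^{n_1y}P)\cdots(e^{v_rx}Qe^{n_ry}P)\]
for two series $P,Q$ that are visibly fixed by $\tau$. This gives the $\tau$-invariance and the surjectivity. The second observation concerns the product formula. It reduces to the claim that a certain stuffle character with values in $\QQ((z))$ takes its values in $\QQ[1/(e^z-1)]$. We know the residue of this character, and multiplying by powers of the letter $b_1$ proves the claim in a few lines (Proposition \ref{residue}). No quasi-shuffle product is ever expanded. The only outside results used are the basic properties of grouplike series and the change of variables in a formal residue.

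\head{Related work.} The construction is that of \cite{bb}, which is modelled on the Fourier expansion of multiple Eisenstein series (\cite{gkz}). The product $S$ in Section \ref{sec tangent} is a single-index version of the factorization behind \cite[Lemma 6.20]{bb}. Its analytic ancestor is the factorization of multitangent functions in the work of O.~Bouillot (\cite{bo}), and Proposition \ref{residue} is a formal substitute for his reduction to monotangent functions. The terms with fixed $r$ in the sum above correspond to the bimoulds in \cite[Theorem 6.26]{bb}, and the use of conjugation of partitions goes back to \cite{ba}. Fourier expansions are described by the Goncharov coproduct in \cite{bt} and by the Ihara group law in \cite{hst}. Proposition \ref{M} is closely related to the comparison of the Betti and de Rham harmonic coproducts by B.~Enriquez and H.~Furusho (\cite{ef}). For a holomorphic counterpart of $\fG$ see \cite{bkm}, for a group law on symmetril, swap invariant bimoulds see \cite{bb2}, and for formal reduction relations see \cite{km}, \cite{an}. Our contribution is the three-generator formula and the residue argument.

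\head{Structure of the paper.} Section \ref{sec series} sets up the algebra of generating series, and Section \ref{sec hopf} contains the Hopf algebra isomorphism. Section \ref{sec Zq} describes $\Zq$ by sums over partitions. In Section \ref{sec cmes} we recall the definition of $\fG$ and rewrite it, and Section \ref{sec tangent} contains the residue argument. The main theorem is proved in Section \ref{sec main}. Section \ref{sec parity} treats the parity of $\beta$.

\section{Quasi-shuffle products and generating series}\label{sec series}

\noindent
Series will have coefficients in a commutative $\QQ$-algebra $K$, such as $\QQ$, $\QQ\llbracket q\rrbracket$ or $\QQ((z))$. We write $(f|w)$ for the coefficient of a monomial $w$ in $f$, and extend this linearly in $w$.

\begin{defi}
Let $\A$ be the completion of $K\langle x,y,a\rangle/(xy-yx)$ for the total degree, which we call the \emph{weight}. The degree in $a$ is the \emph{depth}. Let $\tau$ be the anti-automorphism of $\A$ that fixes $a$ and exchanges $x$ and $y$. Let $f\mapsto f^\rev$ be the anti-automorphism that fixes $x$, $y$ and $a$.
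\end{defi}

\noindent
We record the monomials of depth $d$ by commuting variables,
\[y^{m_0}x^{n_1}\,a\,y^{m_1}x^{n_2}\,a\cdots a\,y^{m_d}x^{n_{d+1}}\ \longleftrightarrow\ X_1^{n_1}\cdots X_{d+1}^{n_{d+1}}\,Y_0^{m_0}\cdots Y_d^{m_d}.\]
An element $f\in\A$ is then a sequence of power series $f_d\in K\llbracket X_1,\ldots,X_{d+1},Y_0,\ldots,Y_d\rrbracket$, and
\begin{equation}\label{product}
(fg)_d=\sum_{i=0}^d f_i\bi{X_1,\ldots,X_{i+1}}{Y_0,\ldots,Y_i}\,g_{d-i}\bi{X_{i+1},\ldots,X_{d+1}}{Y_i,\ldots,Y_d}.
\end{equation}
In depth $d$, the map $\tau$ exchanges $X_i$ and $Y_{d+1-i}$, while $\rev$ reverses the order of the $X_i$ and the order of the $Y_i$.

We regard $\ncs{K}{\B}$ as a subalgebra of $\A$ by setting
\[b_0=y,\qquad b_k=x^{k-1}a\quad(k\geq1).\]
It consists of the $f$ for which each $f_d$ is free of $X_{d+1}$, so $\A=\ncs{K}{\B}\oplus\A x$. The words in $\QB^0$ are the monomials free of both $X_{d+1}$ and $Y_0$, and on them $\tau$ is the involution of the introduction. Hence
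\begin{equation}\label{ends}
(yf|w)=(fx|w)=0,\qquad(\tau(f)|w)=(f|\tau(w))\qquad(f\in\A,\ w\in\QB^0).
\end{equation}

A \emph{bimould} is a sequence $M$ of power series $M_d\in K\llbracket X_1,Y_1,\ldots,X_d,Y_d\rrbracket$, $d\geq0$. Bimoulds are multiplied by
\[(M\times M')_d=\sum_{i=0}^dM_i\bi{X_1,\ldots,X_i}{Y_1,\ldots,Y_i}M'_{d-i}\bi{X_{i+1},\ldots,X_d}{Y_{i+1},\ldots,Y_d}.\]
We define $\widehat M\in\ncs{K}{\B}$ by
\[\widehat M_d=M_d\bi{X_1,\ldots,X_d}{Y_1-Y_0,\ldots,Y_d-Y_{d-1}}.\]
By \eqref{product}, the map $M\mapsto\widehat M$ is an algebra morphism.

Let $\Delta$ be the continuous algebra morphism from $\ncs{K}{\B}$ to its completed tensor square determined by
\[\Delta(b_0)=b_0\otimes1+1\otimes b_0,\qquad\Delta(H(s))=H(s)\otimes H(s),\qquad H(s)=1+\sum_{k\geq1}s^kb_k,\]
where $s$ is a variable. Comparing first letters with \eqref{bst} gives $(\Delta f|w\otimes w')=(f|w\bst w')$; see also \cite{h}, \cite{bu2}. So $w\mapsto(f|w)$ is an algebra morphism for $\bst$ exactly when $f$ is \emph{grouplike}, that is, when $(f|\1)=1$ and $\Delta f=f\otimes f$. The grouplike series form a group. Since $b_0$ and $b_1$ are primitive, this group contains $e^{cb_0}$ and $e^{cb_1}$ for $c\in K$.

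\begin{prop}\label{shift}
Let $f\in\ncs{\QQ}{b_1,b_2,\ldots}$ be grouplike. Then the series $U$ and $U^\op$ with coefficients in $\QQ\llbracket z\rrbracket$ given by
\[U_d=f_d(X_1-z,\ldots,X_d-z),\qquad U^\op_d=f_d(X_d-z,\ldots,X_1-z)\]
are grouplike.
\end{prop}
\begin{proof}
The series $U$ is the image of $f$ under the algebra morphism $x\mapsto x-z$, $a\mapsto a$ (compare \cite{ra}). It sends $H(s)=1+s(1-sx)^{-1}a$ to $H\big(s/(1+sz)\big)$, so it commutes with $\Delta$. The series $U^\op$ is the image of $U$ under the anti-automorphism fixing every $b_k$. This commutes with $\Delta$ on letters, and therefore everywhere.
\end{proof}

\section{Comparison of $\QYbi$ and $\QB^0$}\label{sec hopf}

\noindent
This section is not used in the proof of Theorem \ref{main}. Let $\Ybi=\{y_{k,m}\mid k\geq1,\ m\geq0\}$, where $y_{k,m}$ has weight $k+m$. Let $\ast$ be the quasi-shuffle product in which $y_{k,m}$ and $y_{k',m'}$ merge to $y_{k+k',m+m'}$. Together with the deconcatenation coproduct $\dec$, it makes $\QYbi$ a graded Hopf algebra (\cite{h}).

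We identify linear forms on $\QYbi$ with bimoulds: the value at $y_{k_1,m_1}\cdots y_{k_d,m_d}$ is the coefficient of $\prod_iX_i^{k_i-1}Y_i^{m_i}/m_i!$. We do the same for $\QB^0$, where the value at $b_{k_1}b_0^{m_1}\cdots b_{k_d}b_0^{m_d}$ is the coefficient of $\prod_iX_i^{k_i-1}Y_i^{m_i}$.

\begin{defi}[\cite{bu}]
The maps $\varphi_\#:\QYbi\to\QB^0$ and $\swap:\QYbi\to\QYbi$ are the transposes of the substitutions
\[M^\#_d=M_d\bi{X_1,\ldots,X_d}{Y_1,Y_1+Y_2,\ldots,Y_1+\dots+Y_d},\]
\[\swap(M)_d=M_d\bi{Y_1+\dots+Y_d,\ldots,Y_1+Y_2,Y_1}{X_d,X_{d-1}-X_d,\ldots,X_1-X_2}.\]
Let $\reg:\QB\to\QB^0$ be the algebra morphism for $\bst$ that fixes $\QB^0$ and sends $b_0$ to $0$, and put $\dec^0=(\reg\otimes\reg)\circ\dec$.
\end{defi}

\noindent
The proof below shows that $\reg$ exists. It is unique because $\QB^0$ and $b_0$ generate $(\QB,\bst)$. Indeed, for a word $w\in\QB^0$, the product $b_0^{\bst n}\bst w$ is $n!\,b_0^nw$ plus words with fewer initial letters $b_0$.

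\begin{thm}\label{hopf}
The map $\varphi_\#:(\QYbi,\ast,\dec)\to(\QB^0,\bst,\dec^0)$ is an isomorphism of weight-graded Hopf algebras, and $\varphi_\#\circ\swap=\tau\circ\varphi_\#$.
\end{thm}
\begin{proof}
View $M\mapsto\widehat M$ as a weight-preserving algebra morphism $\ncs{\QQ}{\Ybi}\to\ncs{\QQ}{\B}$. (It is the embedding of Lazard elimination, see \cite{re}.) It sends
\[1+\sum_{k\geq1,\,m\geq0}s^ku^my_{k,m}\ \longmapsto\ e^{-ub_0}H(s)e^{ub_0}.\]
The coproduct dual to $\ast$ is determined by the left side being grouplike, and the right side is grouplike for $\Delta$. So the morphism respects the coproducts. Its transpose is therefore a morphism of graded bialgebras
\[\psi:(\QB,\bst,\dec)\to(\QYbi,\ast,\dec),\]
and $\psi(b_0)=0$ because $\widehat M_0$ is constant. The restriction of $\psi$ to $\QB^0$ is the transpose of $M\mapsto\widehat M|_{Y_0=0}$, which is inverse to $M\mapsto M^\#$. Thus this restriction is $\varphi_\#^{-1}$, the map $\varphi_\#$ is a graded algebra isomorphism, and $\reg=\varphi_\#\circ\psi$. It follows that
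\[\dec^0\circ\varphi_\#=(\varphi_\#\otimes\varphi_\#)\circ\dec\circ\psi\circ\varphi_\#=(\varphi_\#\otimes\varphi_\#)\circ\dec.\]
Finally, let $M$ be a linear form on $\QB^0$. Then $M\circ\varphi_\#\circ\swap$ and $M\circ\tau\circ\varphi_\#$ are both given in depth $d$ by $M_d\bi{Y_1+\dots+Y_d,\ldots,Y_1}{X_d,\ldots,X_1}$.
\end{proof}

\section{The algebra of multiple $\operatorname{q}$-zeta values}\label{sec Zq}

\noindent
For $r\geq0$ and $v,n\in\mathbb{Z}_{\geq1}^r$ put $u_i=n_i+\dots+n_r$ and
\[|v,n|=\sum_{i=1}^ru_iv_i=\sum_{i\leq j}v_in_j.\]
This is the size of the partition with parts $u_1>\dots>u_r$ of multiplicities $v_1,\ldots,v_r$. For a polynomial $p\in\QQ[v_1,n_1,\ldots,v_r,n_r]$ let
\[[p]_r=\sum_{v,n\in\mathbb{Z}_{\geq1}^r}p(v,n)\,q^{|v,n|}.\]
The next statement is known from \cite{bk}. We include its proof.

\begin{prop}\label{span}
The series $[p]_r$ span $\Zq$.
\end{prop}
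\begin{proof}
Let $\lambda(t)=t/(1-t)$. The functions $R(t)/(1-t)^s$ with $\deg R\leq s$ are the polynomials of degree at most $s$ in $\lambda(t)$, and $R(0)$ is the constant term. So $\Zq$ is spanned by the series \eqref{generic} with $R_j=t^{s_j}$ and $(s_1,\ldots,s_l)=(k_1,\{0\}^{m_1},\ldots,k_r,\{0\}^{m_r})$, where $r\geq0$, $k_i\geq1$ and $m_i\geq0$. Let $u_i$ be the summation index belonging to $k_i$, and put $u_{r+1}=0$ and $n_i=u_i-u_{i+1}$. There are $\binom{n_i-1}{m_i}$ choices for the indices between $u_i$ and $u_{i+1}$. Since
\begin{equation}\label{binomial}
\lambda(t)^k=\sum_{v\geq1}\binom{v-1}{k-1}t^v\qquad(k\geq1),
\end{equation}
the series equals $\big[\prod_i\binom{v_i-1}{k_i-1}\binom{n_i-1}{m_i}\big]_r$. These products form a basis of the polynomial ring.
\end{proof}

\section{Combinatorial bi-multiple Eisenstein series}\label{sec cmes}

\noindent
We first recall the input of the construction. We state the extended double shuffle equations (\cite{ikz}) in the form given by G.~Racinet (\cite{ra}).

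\begin{defi}\label{def beta}
Fix rational numbers $\beta(k_1,\ldots,k_d)$, $k_i\geq1$, with $\beta(\emptyset)=1$, and put
\[\Psi=\sum\beta(k_1,\ldots,k_d)\,b_{k_1}\cdots b_{k_d},\qquad\gamma(T)=\sum_{i\geq0}\gamma_iT^i=\exp\Big(\sum_{n\geq2}\frac{(-1)^n}{n}\beta(n)T^n\Big).\]
We write $\fb_d(X_1,\ldots,X_d)$ for the power series $\Psi_d$. We require the following.
\begin{itemize}
\item[(i)] The series $\Psi$ is grouplike.
\item[(ii)] There is a series $\Phi\in\ncs{\QQ}{x,a}$ with $\Phi\equiv\gamma(a)\Psi\bmod\A x$ and $(\Phi|x)=0$, which is grouplike for the shuffle coproduct, the one making $x$ and $a$ primitive.
\item[(iii)] We have $\beta(k)=-\frac{B_k}{2\cdot k!}$ for even $k$, and $\beta(k)=0$ for odd $k$.
\item[(iv)] We have $\beta(k_1,\ldots,k_d)=0$ whenever $k_1+\dots+k_d$ is odd.
\end{itemize}
\end{defi}

\noindent
Conditions (i) and (ii) say that $\beta$ is a stuffle regularized solution of the extended double shuffle equations; it is called $\beta_\ast$ in \cite{bu}. Such numbers exist by \cite{ra}, or by \cite{dr} and \cite{fu}. Their existence is presupposed by the definition of the balanced multiple q-zeta values and plays no further role. By (iii) we have
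\begin{equation}\label{bernoulli}
2\fb_1(-z)+\frac1z-\frac12=\frac1{e^z-1},\qquad\gamma(T)^{-2}=\frac{e^{T/2}-e^{-T/2}}{T}.
\end{equation}
The first identity is the definition of the Bernoulli numbers $B_k$, and the second follows from it by taking logarithmic derivatives.

\begin{defi}[{\cite{bb}, \cite[Section 9]{bu}}]\label{def G}
Define bimoulds $\fb$, $\widetilde\fb$ and $\fL^{(u)}$, $u\geq1$, with constant term $1$ by
\begin{align*}
\fb_d\bi{X_1,\ldots,X_d}{Y_1,\ldots,Y_d}&=\sum_{r+i+s=d}\gamma_i\,\fb_r(Y_1+\dots+Y_r,\ldots,Y_1+Y_2,Y_1)\,\fb_s(X_{d-s+1},\ldots,X_d),\\
\widetilde\fb_d\bi{X_1,\ldots,X_d}{Y_1,\ldots,Y_d}&=\sum_{i=0}^d\frac{(-1)^i}{2^ii!}\,\fb_{d-i}\bi{X_{i+1},\ldots,X_d}{-Y_1,\ldots,-Y_{d-i}},\\
\fL^{(u)}_d\bi{X_1,\ldots,X_d}{Y_1,\ldots,Y_d}&=\sum_{j=1}^d\sum_{v\geq1}q^{uv}e^{vX_j+u(Y_1+\dots+Y_d)}\,\fb_{j-1}\bi{X_1-X_j,\ldots,X_{j-1}-X_j}{Y_1,\ldots,Y_{j-1}}\\
&\hspace{4.6cm}\cdot\widetilde\fb_{d-j}\bi{X_d-X_j,\ldots,X_{j+1}-X_j}{Y_d,\ldots,Y_{j+1}}.
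\end{align*}
The bimould of the \emph{combinatorial bi-multiple Eisenstein series} is the $q$-adically convergent product $\fG=\cdots\times\fL^{(3)}\times\fL^{(2)}\times\fL^{(1)}\times\fb$.
\end{defi}

\noindent
To rewrite this in $\A$, put
\[F=\gamma(a)^{-1}\Phi,\qquad\widetilde F=F^\rev ae^{-a/2},\]
and
\begin{equation}\label{PQ}
\begin{aligned}
P&=\tau(F)\,\gamma(a)\,F&&=\tau(\Phi)F,\\
Q&=F^\rev\,ae^{-a/2}\gamma(a)\,\tau(F^\rev)&&=\widetilde F\,\tau(\Phi^\rev).
\end{aligned}
\end{equation}
The middle expressions show that $\tau(P)=P$ and $\tau(Q)=Q$.

\begin{prop}\label{dictionary}
Assume \textup{(i)--(iii)}. Then $\widehat\fb=\tau(\Phi)\Psi\equiv P\bmod\A x$, and
\[\widehat{\fL^{(u)}}=1+\sum_{v\geq1}q^{uv}\,e^{-uy}Pe^{vx}Qe^{uy}.\]
\end{prop}
\begin{proof}
Evaluate the first tensor factor of the shuffle coproduct of $\Phi$ at $x=-z$, $a=0$. This gives $\Phi(x-z,a)=\Phi(-z,0)\Phi(x,a)$, and $\Phi(-z,0)=e^{-z(\Phi|x)}=1$. So $F_d$ is unchanged by a simultaneous translation of its variables. As $F\equiv\Psi\bmod\A x$, we get
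\begin{equation}\label{F}
\begin{aligned}
F_d&=\fb_d(X_1-X_{d+1},\ldots,X_d-X_{d+1}),&\tau(F)_d&=\fb_d(Y_d-Y_0,\ldots,Y_1-Y_0),\\
F^\rev_d&=\fb_d(X_{d+1}-X_1,\ldots,X_2-X_1),&\tau(F^\rev)_d&=\fb_d(Y_0-Y_d,\ldots,Y_{d-1}-Y_d).
\end{aligned}
\end{equation}
The bimould $\widetilde\fb$ is given by the formula defining $\fb$, with $e^{-T/2}\gamma(T)$ in place of $\gamma(T)$ and $-Y_i$ in place of $Y_i$. Inserting \eqref{F} into the middle expressions of \eqref{PQ} and using \eqref{product} therefore gives $Q_0=0$ and
\[P_d=\fb_d\bi{X_1-X_{d+1},\ldots,X_d-X_{d+1}}{Y_1-Y_0,\ldots,Y_d-Y_{d-1}},\qquad Q_{d+1}=\widetilde\fb_d\bi{X_{d+1}-X_1,\ldots,X_2-X_1}{Y_{d+1}-Y_d,\ldots,Y_2-Y_1}.\]
Thus $\widehat\fb\equiv P\equiv\tau(\Phi)\Psi\bmod\A x$. The outer terms lie in $\ncs{\QQ}{\B}$, so they are equal. In depth $d$, the term of $e^{-uy}Pe^{vx}Qe^{uy}$ containing $P_{j-1}$ and $Q_{d-j+1}$ carries the factor $e^{vX_j+u(Y_d-Y_0)}$. After multiplication by $q^{uv}$, it is the summand with indices $j,v$ of $\widehat{\fL^{(u)}}$.
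\end{proof}

\noindent
The inverse of a grouplike series is its image under the antipode, so $\Phi^{-1}=\Phi(-x,-a)^\rev$ (see \cite{re}). Since $\gamma$ is even, \eqref{F} shows that (iv) is equivalent to $\Phi(-x,-a)=\Phi(x,a)$, and hence to
\begin{equation}\label{inverse}
\Phi\,\Phi^\rev=1.
\end{equation}
Together with \eqref{bernoulli}, this yields
\begin{equation}\label{FF}
F\widetilde F=\gamma(a)^{-1}\Phi\,\Phi^\rev\gamma(a)^{-1}ae^{-a/2}=1-e^{-a}.
\end{equation}

\section{Formal multitangent functions}\label{sec tangent}

\noindent
Let $\Res$ denote the coefficient of $z^{-1}$ of a Laurent series, applied coefficientwise to series of words. Put
\[\ell=\frac1{e^z-1}\in z^{-1}+\QQ\llbracket z\rrbracket.\]
The change of variables $s=e^z-1$ gives
\[\Res(e^{vz}\ell^k)=\Res_{s=0}\big((1+s)^{v-1}s^{-k}\big)=\binom{v-1}{k-1}\qquad(v\geq0,\ k\geq1).\]
Taking $v=0$, respectively using \eqref{binomial}, we obtain for every $p\in T\QQ[T]$
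\begin{equation}\label{res}
\Res p(\ell)=-p(-1),\qquad\sum_{v\geq1}t^v\Res\big(e^{vz}p(\ell)\big)=p\Big(\frac t{1-t}\Big).
\end{equation}

\begin{prop}\label{residue}
Let $S\in\ncs{\QQ((z))}{\B}$ be grouplike with $(S|b_1)=\ell$ and $\Res S=1-e^{-b_1}$. Then the series $1+\sum_{v\geq1}t^v\Res(e^{vz}S)$ is grouplike.
\end{prop}
\begin{proof}
Let $w$ be a non-empty word. Since $\ell$ has a simple pole, we can write
\[(S|w)=p_w(\ell)+h,\qquad p_w\in T\QQ[T],\quad h\in\QQ\llbracket z\rrbracket.\]
We claim that $h=0$. For $n\geq0$, the product $b_1^{\bst n}\bst w$ is a combination of non-empty words. Both $S$ and $e^{-b_1}$ are grouplike, so
\begin{align*}
\Res\big(\ell^n(S|w)\big)&=\Res\,(S|b_1^{\bst n}\bst w)=-(e^{-b_1}|b_1^{\bst n}\bst w)\\
&=-(-1)^n(e^{-b_1}|w)=(-1)^n\Res\,(S|w).
\end{align*}
By the first identity in \eqref{res}, also $\Res(\ell^np_w(\ell))=(-1)^n\Res p_w(\ell)$. Subtracting gives
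\[\Res(\ell^nh)=(-1)^n\Res h=0\qquad\text{for all }n\geq0.\]
If $h$ had a lowest term $cz^m$ with $c\neq0$, then $\Res(\ell^{m+1}h)=c$. Hence $h=0$.

We have shown that $S=1+\sum_{w\neq\1}p_w(\ell)\,w$. As $\ell$ is transcendental over $\QQ$, the series $1+\sum_{w\neq\1}p_w(T)\,w$ is grouplike over $\QQ[T]$. Now put $T=t/(1-t)$ and use the second identity in \eqref{res}.
\end{proof}

\begin{prop}\label{M}
The series $E(t)=1+\sum_{v\geq1}t^vFe^{vx}\widetilde F$ lies in $\ncs{\QQ\llbracket t\rrbracket}{\B}$ and is grouplike.
\end{prop}
\begin{proof}
Let $U$ and $U^\op$ be the series of Proposition \ref{shift} for $f=\Psi$, and put
\[V=U^\op e^{-b_1/2},\qquad S=U\,H(1/z)\,V.\]
Then $S$ is a product of grouplike series, and $(S|b_1)=2\fb_1(-z)+\frac1z-\frac12=\ell$ by \eqref{bernoulli}.

The series $U$ and $V$ have no pole in $z$. The series $H(1/z)-1$ is concentrated in depth one, where it equals $\sum_{k\geq1}X_1^{k-1}z^{-k}=1/(z-X_1)$. Multiplying a power series by $1/(z-X_j)$ and taking the residue evaluates it at $z=X_j$. So for $v\geq0$,
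\[\Res(e^{vz}S)_d=\sum_{j=1}^d\Big(U_{j-1}(X_1,\ldots,X_{j-1})\,e^{vz}\,V_{d-j}(X_{j+1},\ldots,X_d)\Big)\Big|_{z=X_j}.\]
By \eqref{F} we have $F_i=U_i|_{z=X_{i+1}}$, $\widetilde F_0=0$ and $\widetilde F_{i+1}=V_i(X_2,\ldots,X_{i+1})|_{z=X_1}$. In view of \eqref{product}, the last display says that
\[\Res(e^{vz}S)=Fe^{vx}\widetilde F\qquad(v\geq0).\]
For $v=0$ this is $1-e^{-b_1}$ by \eqref{FF}. So Proposition \ref{residue} applies, and the series it produces is $E(t)$.
\end{proof}

\section{Balanced multiple $\operatorname{q}$-zeta values}\label{sec main}

\begin{defi}[{\cite[Definition 10.1]{bu}}]\label{def zq}
For $k_i\geq1$ and $m_i\geq0$, the \emph{balanced multiple q-zeta value} $\zq(k_1,\{0\}^{m_1},\ldots,k_d,\{0\}^{m_d})$ is the coefficient of $\prod_iX_i^{k_i-1}Y_i^{m_i}$ in
\[\fG_d\bi{X_1,\ldots,X_d}{Y_1,Y_2-Y_1,\ldots,Y_d-Y_{d-1}}.\]
In our notation, $\zq(w)=(\widehat\fG|w)$ for $w\in\QB^0$.
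\end{defi}

\begin{prop}\label{formula}
For all $w\in\QB^0$ we have $\zq(w)=(Z|w)$, where
\[Z=\sum_{r\geq0}\ \sum_{v,n\in\mathbb{Z}_{\geq1}^r}q^{|v,n|}\,Z_{v,n},\qquad Z_{v,n}=P\,(e^{v_1x}Qe^{n_1y}P)\cdots(e^{v_rx}Qe^{n_ry}P).\]
\end{prop}
\begin{proof}
By Proposition \ref{dictionary},
\[\widehat\fG=\sum_{r\geq0}\ \sum_{\substack{u_1>\dots>u_r>0\\v_1,\ldots,v_r\geq1}}q^{\sum_iu_iv_i}\,(e^{-u_1y}Pe^{v_1x}Qe^{u_1y})\cdots(e^{-u_ry}Pe^{v_rx}Qe^{u_ry})\,\widehat\fb.\]
By \eqref{ends}, we may drop the first factor $e^{-u_1y}$ and replace $\widehat\fb$ by $P$. Then put $n_i=u_i-u_{i+1}$, with $u_{r+1}=0$.
\end{proof}

\begin{thm}\label{main}
The assignment $b_{s_1}\cdots b_{s_l}\mapsto\zq(s_1,\ldots,s_l)$ defines a surjective algebra morphism $\zq:(\QB^0,\bst)\to\Zq$ with $\zq\circ\tau=\zq$.
\end{thm}
\begin{proof}
\emph{Product formula.} The series $\tau(\Phi)$ arises from $\Phi$ by reversing the words and replacing $x,a$ by the primitive letters $b_0,b_1$. So it is grouplike, and so are $\widehat\fb=\tau(\Phi)\Psi$ and $C_u=e^{-ub_0}\tau(\Phi)$. By Proposition \ref{dictionary}, \eqref{PQ} and \eqref{inverse},
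\[\widehat{\fL^{(u)}}=C_u\,E(q^u)\,C_u^{-1},\]
which is grouplike by Proposition \ref{M}. Hence the product $\widehat\fG$ is grouplike, and $\zq$ is an algebra morphism to $\QQ\llbracket q\rrbracket$.

\emph{Invariance.} The anti-automorphism $\tau$ fixes $P$ and $Q$ and exchanges $x$ and $y$. So $\tau(Z_{v,n})=Z_{v',n'}$ with $v'=(n_r,\ldots,n_1)$ and $n'=(v_r,\ldots,v_1)$. Since $|v',n'|=|v,n|$, we have $\tau(Z)=Z$, and $\zq\circ\tau=\zq$ follows from \eqref{ends}.

\emph{Image.} Let $w=b_{k_1}b_0^{m_1}\cdots b_{k_d}b_0^{m_d}$. For each $r$, the coefficient $(Z_{v,n}|w)$ is a polynomial $p_r(v,n)$ over $\QQ$. Up to terms of higher depth we have $P=1$ and $Q=a$. Therefore $p_r=0$ for $r>d$, and
\[\zq(w)=\bigg[\prod_{i=1}^d\frac{v_i^{k_i-1}n_i^{m_i}}{(k_i-1)!\,m_i!}\bigg]_d+\sum_{r<d}[p_r]_r.\]
By induction on $d$, the $\zq(w)$ of depth at most $d$ span the same space as all series $[p]_r$ with $r\leq d$. By Proposition \ref{span}, the image of $\zq$ is $\Zq$.
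\end{proof}

\begin{rem}
As a linear form on $\QYbi$, the bimould $\fG$ equals $\zq\circ\varphi_\#$. So Theorems \ref{hopf} and \ref{main} show that $\fG$ is symmetril and swap invariant and that its coefficients span $\Zq$. This recovers \cite[Theorem 6.5, Proposition 6.15]{bb}.
\end{rem}

\begin{ex}
For $w=b_2b_3$ we have $p_0=\beta(2,3)$ and $p_2=\frac12v_1v_2^2$. The polynomial $p_1$ is the coefficient of $X_1X_2^2$ in
\[\fb_1(X_1-X_2)\,e^{v_1X_2}+e^{v_1X_1}\Big(\fb_1(X_2-X_1)-\frac12+\fb_1(X_2)\Big),\]
which is $\frac12\beta(2)v_1^2$. Thus $\zq(2,3)=\beta(2,3)-\frac1{48}[v_1^2]_1+\frac12[v_1v_2^2]_2$, in agreement with \cite[Example 10.6]{bu}.
\end{ex}

\section{The parity condition}\label{sec parity}

\noindent
We finish by showing that condition (iv) excludes no case in which the theorem is true.

\begin{prop}\label{parity}
Let $\beta$ satisfy \textup{(i)--(iii)}, and define $\zq$ by Definitions \ref{def G} and \ref{def zq}. If $\zq$ is an algebra morphism for $\bst$, then \textup{(iv)} holds.
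\end{prop}
\begin{proof}
The proof of Theorem \ref{hopf} gives $\psi\circ\reg=\psi$, so $(\widehat\fG|w)=\zq(\reg w)$ for all $w\in\QB$. Hence $\widehat\fG$ is grouplike, and so is
\[\widehat\fG\;\widehat\fb^{\,-1}=1+q\,e^{-y}Pe^xQe^y+O(q^2).\]
Its coefficient of $q$ is therefore primitive. Conjugating by $C_1$, we find that $ND$ is primitive, where
\[N=Fe^x\widetilde F=b_1+\cdots,\qquad D=\tau(\Phi\,\Phi^\rev).\]
The series $N$ does not involve $b_0$. The series $D$ is grouplike, and it becomes $1$ at $b_0=0$ because $\Phi(0,a)=e^{\beta(1)a}=1$. Setting $b_0=0$ commutes with $\Delta$, so $N$ is primitive too. Comparing the two resulting expressions for $\Delta(ND)$ gives
\[ND\otimes(D-1)+(D-1)\otimes ND=0.\]
Since $ND\neq0$, this forces $D=1$. This is \eqref{inverse}, which is equivalent to (iv).
\end{proof}

\begin{rem}\label{all beta}
Suppose that $\beta$ satisfies only (i)--(iii). Then so does
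\[\beta^-(k_1,\ldots,k_d)=(-1)^{k_1+\dots+k_d}\beta(k_1,\ldots,k_d),\]
with the same $\gamma$ and with $\Phi(-x,-a)$ in place of $\Phi$. Build $\widetilde\fb$ from $\beta^-$ instead of $\beta$, and likewise $F^\rev$, $\widetilde F$, $Q$ and $V$. Then $\Phi^\rev$ is replaced throughout by $\Phi(-x,-a)^\rev=\Phi^{-1}$, so \eqref{inverse} holds automatically. As (iv) entered only through \eqref{inverse}, the proof of Theorem \ref{main} applies to this modified construction for every such $\beta$.
\end{rem}

\begin{thebibliography}{BKM}

\bibitem[An]{an} T.~Anzawa, \emph{On adjoint double shuffle relations and adjoint reduction relations}, arXiv:2610.30720.

\bibitem[Ba1]{ba} H.~Bachmann, \emph{The algebra of bi-brackets and regularized multiple Eisenstein series}, J. Number Theory \textbf{200} (2019).

\bibitem[Ba2]{ba2} H.~Bachmann, \emph{Multiple zeta values}, arXiv:2608.02230.

\bibitem[BB1]{bb} H.~Bachmann, A.~Burmester, \emph{Combinatorial multiple Eisenstein series}, Res. Math. Sci. \textbf{10} (2023), arXiv:2203.17074.

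\bibitem[BB2]{bb2} H.~Bachmann, A.~Burmester, \emph{A coproduct for multiple Eisenstein series}, arXiv:2612.10662.

\bibitem[BKM]{bkm} H.~Bachmann, H.~Kanno, T.~Maesaka, \emph{Relations and derivatives of multiple Eisenstein series}, arXiv:2602.08176.

\bibitem[BK]{bk} H.~Bachmann, U.~K\"uhn, \emph{A dimension conjecture for q-analogues of multiple zeta values}, in: Periods in Quantum Field Theory and Arithmetic, Springer, 2020.

\bibitem[BT]{bt} H.~Bachmann, K.~Tasaka, \emph{The double shuffle relations for multiple Eisenstein series}, Nagoya Math. J. \textbf{230} (2018).

\bibitem[Bo]{bo} O.~Bouillot, \emph{The algebra of multitangent functions}, J. Algebra \textbf{410} (2014).

\bibitem[Bu1]{bu} A.~Burmester, \emph{Balanced multiple q-zeta values}, arXiv:2303.09436.

\bibitem[Bu2]{bu2} A.~Burmester, \emph{A generalization of formal multiple zeta values related to multiple Eisenstein series and multiple q-zeta values}, arXiv:2307.02370.

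\bibitem[Dr]{dr} V.~G.~Drinfeld, \emph{On quasitriangular quasi-Hopf algebras and on a group that is closely connected with $\operatorname{Gal}(\overline{\QQ}/\QQ)$}, Algebra i Analiz \textbf{2} (1990).

\bibitem[EF]{ef} B.~Enriquez, H.~Furusho, \emph{The Betti side of the double shuffle theory. II. Double shuffle relations for associators}, arXiv:1807.07786.

\bibitem[Fu]{fu} H.~Furusho, \emph{Double shuffle relation for associators}, Ann. of Math. \textbf{174} (2011).

\bibitem[GKZ]{gkz} H.~Gangl, M.~Kaneko, D.~Zagier, \emph{Double zeta values and modular forms}, in: Automorphic Forms and Zeta Functions, World Scientific, 2006.

\bibitem[HST]{hst} T.~Hara, K.~Sakugawa, K.~Tasaka, \emph{Symmetric multiple Eisenstein series}, arXiv:2601.13626.

\bibitem[Ho]{h} M.~E.~Hoffman, \emph{Quasi-shuffle products}, J. Algebraic Combin. \textbf{11} (2000).

\bibitem[IKZ]{ikz} K.~Ihara, M.~Kaneko, D.~Zagier, \emph{Derivation and double shuffle relations for multiple zeta values}, Compos. Math. \textbf{142} (2006).

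\bibitem[KM]{km} H.~Kawamura, T.~Maesaka, \emph{Kashiwara--Vergne relation for multiple zeta values}, arXiv:2611.37319.

\bibitem[Ra]{ra} G.~Racinet, \emph{Doubles m\'elanges des polylogarithmes multiples aux racines de l'unit\'e}, Publ. Math. IH\'ES \textbf{95} (2002).

\bibitem[Re]{re} C.~Reutenauer, \emph{Free Lie Algebras}, Oxford University Press, 1993.

\end{thebibliography}

\end{document}
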